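\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\newtheorem{theorem}{\textbf{Theorem}}
\newtheorem{proposition}{\textbf{Proposition}}
\newtheorem{example}{\textbf{Example}}
\newtheorem{lemma}{\textbf{Lemma}}
\newcommand{\z}{\mathbf{z}}
\newcommand{\Inv}{\operatorname{Inv}}
\newcommand{\AD}{\operatorname{AD}}

\begin{document}

\title{Casselman's basis and the recursion for deformed R-polynomials
along arbitrary reflections}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bump and Nakasuji computed the transition matrix of the Casselman basis
by means of deformed R-polynomials, which satisfy a recursion along simple
reflections. They asked whether the recursion holds along certain other
reflections, and conjectured that it does for the minimal reflections of
a simply-laced Bruhat interval $[u,v]$ with $P_{u,v}=Q_{u,v}=1$. We determine
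exactly when it holds, for every Weyl group and every reflection: the
reflection must act on $[u,v]$ as a special matching. For minimal
reflections we reduce this to a test on the neighbors of $v$, and we prove
the conjecture.
\end{abstract}

\section{Statement of Results}

This section contains our three theorems. The first is proved in
Section~\ref{proofs}, and the other two in Section~\ref{descent}.

Consider a split reductive group over a nonarchimedean local field with
residue cardinality $q$. Let $\Phi$ be the root system of the dual group,
$W$ its Weyl group, and $s_\theta$ the reflection in a root $\theta$. In the
unramified principal series with parameter $\z$, Casselman~\cite{Cas}
introduced the basis of Iwahori fixed vectors dual to the intertwining
functionals $f\mapsto\mathcal A_vf(1)$. A second basis consists of the
restrictions $\psi_u$ of the spherical vector to the union of the cells
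indexed by the $x\geqslant u$. The two are related by the coefficients
$m_{u,v}=\mathcal A_v\psi_u(1)$. We treat $q$ as an indeterminate, and a bar
denotes the substitution $q\mapsto q^{-1}$.

Bump and Nakasuji \cite[Theorems~2 and~3]{BN} proved that
\[
\overline{m_{u,v}}=\sum_{u\leqslant x\leqslant v}r_{x,v},
\]
where the $r_{x,y}(\z)$ deform the R-polynomials of Kazhdan and
Lusztig~\cite{KL}. They vanish unless $x\leqslant y$, satisfy $r_{y,y}=1$,
and are determined as follows. If $t=s_\alpha$ is a \textit{simple}
reflection with $ty<y$, and $\beta=-y^{-1}\alpha$, then
\begin{align}
r_{x,y}&=\frac{1-q}{1-\z^\beta}\,r_{x,ty}+r_{tx,ty}
  &&\text{if $tx<x$,}\label{down}\\
r_{x,y}&=\frac{(1-q)\z^\beta}{1-\z^\beta}\,r_{x,ty}+q\,r_{tx,ty}
  &&\text{if $tx>x$.}\label{up}
\end{align}
This recursion is the basic tool of \cite{BN}. When $tu>u$ and $tv<v$ it gives
\begin{equation}\label{mrec}
\overline{m_{u,v}}=\frac{1-q\z^\beta}{1-\z^\beta}\,\overline{m_{u,tv}},
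\qquad \beta=-v^{-1}\alpha .
\end{equation}

Many intervals admit no simple reflection with $tu>u$ and $tv<v$, so one
would like to use other reflections. Let $\AD(u,v)$ be the set of
$\alpha\in\Phi^+$ with $s_\alpha u>u$ and $s_\alpha v<v$. If $\Phi$ is
simply-laced and $\alpha$ is minimal in $\AD(u,v)$ for the usual order on
roots, the ordinary R-polynomial $R_{u,v}$ satisfies its recursion along
$t=s_\alpha$. This is due to Tsukerman and Williams~\cite{TW} in type $A$,
and to Caselli and Sentinelli~\cite{CS} in general. At the end of \cite{BN}
the same question is asked for $r_{u,v}$. Eight failures are listed in type
$A_3$, and it is conjectured that (\ref{up}) for the pair $u,v$, and
(\ref{mrec}), are true whenever the Kazhdan-Lusztig polynomials $P_{u,v}$
and $Q_{u,v}=P_{w_0v,w_0u}$ both equal $1$. This was checked for $A_3$ and
$A_4$.\footnote{In the arXiv version of \cite{BN} the first formula is printed
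with $s$ for $t$, and the second with $m_{tu,tv}$ for $m_{u,tv}$. We take these
to be misprints: the latter fails already for $u=1$ and $v=t$ simple, where
\cite{BN} proves (\ref{mrec}).}
Two other conjectures in \cite{BN}, on the product formula for $m_{u,v}$ and
on its poles, were proved by Aluffi, Mihalcea, Sch\"urmann and
Su~\cite{AMSS}. As far as we know, this one has remained open.

We say that a reflection $t$ is \textit{special} for $[u,v]$ if
$x\mapsto tx$ is a special matching of this interval in the sense of
Brenti~\cite{Br}. This means that $t$ preserves $[u,v]$, that one of $x,tx$
always covers the other, and that $tx<ty$ whenever $y$ covers $x$ and
$y\ne tx$. Simple reflections are special for the whole of $W$.
For special matchings and ordinary R-polynomials see \cite{BCM,CM}.

\begin{theorem}\label{criterion}
Let $W$ be any Weyl group, let $u\leqslant v$, and let $t=s_\alpha$
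$(\alpha\in\Phi^+)$ be any reflection with $tv<v$. The following are equivalent:
\begin{enumerate}
\item[(i)] $t$ is special for $[u,v]$;
\item[(ii)] $tu>u$, and (\ref{down}) and (\ref{up}) hold for all
$x,y\in[u,v]$ with $ty<y$;
\item[(iii)] the identity in (\ref{up}) holds for $x=u$, $y=v$;
\item[(iv)] the identity (\ref{mrec}) holds.
\end{enumerate}
It is enough to know (iii) or (iv) at $q=0$.
\end{theorem}

\begin{example}
In type $A_3$ let $u=s_1s_3$, $v=s_2s_1s_3s_2$ and
$\alpha=\alpha_1+\alpha_2+\alpha_3$. Then $tu=s_1s_3s_2$ and $tv=s_2s_1s_3$
are the other two elements of $[u,v]$. So the recursion holds, although
$\alpha$ is not minimal in $\AD(u,v)$.
\end{example}

For the remaining results we need less than minimality. Call
$\alpha\in\AD(u,v)$ \textit{weakly minimal} if there is no
$\delta\in\AD(u,v)$ with $\alpha-\delta\in\Phi^+$. The next theorem answers
the question in \cite{BN} with no assumption on $P_{u,v}$ or $Q_{u,v}$.

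\begin{theorem}\label{test}
Let $\Phi$ be simply-laced, let $u<v$, and let $\alpha\in\AD(u,v)$ be weakly
minimal. The conditions of Theorem~\ref{criterion} hold if and only if there
is no $\delta\in\Phi^+$ such that
\begin{equation}\label{witness}
\alpha-\delta\in\Phi^+\qquad\text{and}\qquad u\leqslant s_\delta v<v .
\end{equation}
\end{theorem}

In the eight failures of \cite{BN}, one may take $\delta=\alpha_1$ or
$\alpha_3$ when $v=s_1s_2s_3s_2s_1$, and $\delta=\alpha_2$ when $u=s_2$.

\begin{theorem}\label{conj}
Let $\Phi$ be simply-laced, let $u<v$, and assume $P_{u,v}=Q_{u,v}=1$. Then
the conditions of Theorem~\ref{criterion} hold for every weakly minimal
$\alpha\in\AD(u,v)$. In particular the conjecture of Bump and Nakasuji on
minimal reflections is true.
\end{theorem}

The failures in $A_3$ show that neither $P_{u,v}=1$ nor $Q_{u,v}=1$ can be
omitted. Nor can the assumption on $\Phi$: in type $B_2$ the interval
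$[s_1,s_1s_2s_1]$ has $P=Q=1$ and has no special reflection.

\section{Proofs for arbitrary reflections}\label{proofs}

Let $\Inv(y)$ be the set of $\theta\in\Phi^+$ with $s_\theta y<y$. For such
$\theta$ we call $y\to s_\theta y$ an \textit{edge} with \textit{label}
$\theta$. The labels of an interval $I$ are those of the edges with both ends
in $I$. Fix $t=s_\alpha$ and put
\[
\Xi=\Phi^+\cap t\Phi^+,\qquad A=\Phi^+\setminus(\Xi\cup\{\alpha\}).
\]
Multiplication by $t$ preserves the direction of an edge exactly when its
label is in $\Xi$.

We will use rank two subsystems as in Dyer~\cite{Dy}. Let $V$ be a plane
spanned by roots, and $W_V$ the dihedral group that they generate. Send
$y$ to the element of $W_V$ with inversion set $\Inv(y)\cap V$, and let $l_V(y)$
be its length. This identifies each coset $W_Vy$ with $W_V$, preserving edges
and labels. List the positive roots of $V$ in angular order
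$\beta_1,\dots,\beta_m$, so that $\Inv(y)\cap V=\{\beta_1,\dots,\beta_k\}$.
The edge $y\to y'$ with label $\theta=\beta_j$ lowers $l_V$ by $2e_V+1$, where
$e_V=\min(j-1,k-j)$. Hence
\begin{equation}\label{length}
l(y)-l(y')=1+2\sum_{V\ni\theta}e_V .
\end{equation}
If $y,y'\in I$, then all elements of $W_Vy$ with intermediate $l_V$ are in $I$.
This has two consequences.
\begin{enumerate}
\item[(D1)] At least $e_V$ roots of $V$ on each side of $\theta$ label edges
of $I$ leaving $y$.
\item[(D2)] If $e_V\geqslant1$, both simple roots $\beta_1,\beta_m$ of $V$
label edges of $I$ that are shorter than $y\to y'$.
\end{enumerate}

\begin{lemma}\label{special}
The reflection $t$ is special for $I$ if and only if $tI=I$ and $I$ has no
label in $A$.
\end{lemma}

\begin{proof}
Suppose that $tI=I$ and no label is in $A$. Then $t$ preserves the direction
of all edges whose label is not $\alpha$. If an edge labeled $\alpha$ had
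$e_V\geqslant1$, then $\alpha$ would not be simple in $V$. One of
$\beta_1,\beta_m$ would lie in $A$, against (D2). So these edges are covers.

Conversely let $t$ be special, and take a shortest edge with label
$\delta\in A$. It is not a cover, so some $e_V\geqslant1$. Since $t\delta<0$,
$t$ makes one of $\beta_1,\beta_m$ negative. This root is not $\alpha$, for if
$\alpha$ were simple in $V$ we would have $t\delta>0$. Now (D2) gives a shorter
edge with label in $A$.
\end{proof}

We will compare the two sides of the recursion through their residues, a
method familiar from the construction of Hecke algebras in \cite{GKV}. We work
with rational functions of formal exponentials $e^\theta$, on which $W$ acts. Let
\[
X_\theta=\frac{e^\theta}{1-e^\theta},\qquad
g_\theta=\frac{1-qe^\theta}{1-e^\theta},\qquad
c(y,\theta)=\prod_{a\in\Inv(y)\setminus\{\theta\}}g_a
\prod_{a\in\Inv(s_\theta y)}g_a^{-1}\,\Big|_{e^\theta=1},
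\]
where in the last formula $\theta\in\Inv(y)$. Let $c_V$ be the part of this
product coming from roots in $V$. Since $g_a=g_{s_\theta a}$ when $e^\theta=1$,
everything cancels except the pairs $a,-s_\theta a$ contained in $\Inv(y)$. Thus
\begin{equation}\label{cV}
c_V=\prod_{i=1}^{e_V}g_{\beta_{j-i}}\,g_{\beta_{j+i}} .
\end{equation}

\begin{lemma}\label{scalar}
Let $t$ be special for $I$, and let $y\to y'$ be an edge of $I$ with label
$\theta\ne\alpha$ and with $ty<y$. Then $c(y,\theta)=t\,c(ty,t\theta)$ if
$ty'<y'$, and $c(y,\theta)=g_\alpha g_{-\alpha}\cdot t\,c(ty,t\theta)$ if $ty'>y'$.
\end{lemma}

\begin{proof}
We compare the factors for $V$ and $tV$. If $\alpha\notin V$, then $t$ takes a
path of $2e_V+1$ edges from $y$ to $y'$ in $W_Vy$ to a directed path. So the
edge $ty\to ty'$ has $e_{tV}\geqslant e_V$. By symmetry equality holds, and the
factors correspond by (\ref{cV}).

Now let $V$ contain $\alpha$. If $\alpha$ is simple in $V$, then
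$\Inv(x)\cap V=t(\Inv(tx)\cap V)\cup\{\alpha\}$ whenever $tx<x$. Applying this at
both ends of the edge gives the stated factors. If $\alpha$ is not simple in
$V$, then by (D2) and Lemma~\ref{special} every edge of $I$ in $W_Vy$ has
$e_V=0$. Both factors are then $1$, and $ty'<y'$ because $l_V(ty')=l_V(y)-2$.
\end{proof}

Let $F_{x,y}$ be $r_{x,y}$ written in the variables
$e^\theta=\z^{-y^{-1}\theta}$. By induction from the simple recursion, it is a
polynomial in $q$ and the $X_\theta$ with $\theta\in\Inv(y)$. It has degree at
most one in each $X_\theta$, and becomes $\delta_{x,y}$ when they all vanish.
If $tI=I$, let $F_y$ be the vector $(F_{x,y})_{x\in I}$. Let $M$ be the block
diagonal matrix whose block for a pair $x<tx$ is
\[
\begin{pmatrix}(1-q)X_\alpha&q\\ 1&(1-q)(1+X_\alpha)\end{pmatrix}.
\]
The columns of $M$ sum to $g_\alpha$, and $M\cdot tM=g_\alpha g_{-\alpha}$.
Here and below $t$ acts only on the exponentials. Formulas (\ref{down}) and
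(\ref{up}), for all $x\in I$, say that
\begin{equation}\label{vec}
F_y=M\cdot tF_{ty}.
\end{equation}
We will need the residue formula
\begin{equation}\label{res}
(1-e^\theta)F_{x,y}=(1-q)\,c(y,\theta)\,F_{x,s_\theta y}
\quad\text{on }e^\theta=1,\qquad\theta\in\Inv(y).
\end{equation}

\begin{lemma}\label{residue}
Let $t$ be special for $I$, and let $y\in I$ with $ty<y$. Assume (\ref{res}) for
$ty$, and (\ref{vec}) for the shorter elements of $I$ that are lowered by $t$.
Then $G=M\cdot tF_{ty}$ has at most simple poles, lying along $e^\theta=1$ for
the labels $\theta$ of the edges $y\to y'$ of $I$. There
$(1-e^\theta)G=(1-q)c(y,\theta)F_{y'}$.
\end{lemma}

\begin{proof}
By (\ref{res}) the poles of $F_{ty}$ come only from edges of $I$, since
$F_{x,w}=0$ when $x\in I$ and $w<ty$ is outside $I$. By Lemma~\ref{special},
$t$ carries the edges of $I$ leaving $ty$ to those leaving $y$ with label
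different from $\alpha$. This locates the poles.

On $e^\alpha=1$ we have $(1-e^\alpha)M=1-q$, $tF_{ty}=F_{ty}$ and
$c(y,\alpha)=1$, as required. For $\theta\neq\alpha$ the residue is
$(1-q)\cdot t\,c(ty,t\theta)\cdot M\cdot tF_{ty'}$. By assumption $M\cdot tF_{ty'}$
equals $F_{y'}$ if $ty'<y'$, and equals
$M\cdot tM\cdot F_{y'}=g_\alpha g_{-\alpha}F_{y'}$ otherwise. Apply
Lemma~\ref{scalar}.
\end{proof}

If $I=W$ and $t$ is simple, then $G=F_y$ by \cite{BN}. So the lemma proves
(\ref{res}) for all $y$, by induction on $l(y)$.

\begin{proof}[Proof of Theorem~\ref{criterion}: (i) implies (ii), (iii) and (iv)]
Let $I=[u,v]$. We prove (\ref{vec}) by induction on $l(y)$. By (\ref{res}) and
Lemma~\ref{residue}, the entries of $F_y-G$ are Laurent polynomials. They are
also polynomials in the $X_\theta$, so they are bounded at both ends of every
generic one-parameter subgroup. Hence they are constant.

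Let $\lambda$ be a generic dominant one-parameter subgroup, and let its parameter
tend to $0$. Then $F_w$ tends to the basis vector indexed by $w$. The vector
$F_{ty}$ has the same limit along $t\lambda$ as along $\lambda$. Indeed its
denominator is a product of factors $1-e^\theta$ with $\theta\in\Xi$, which tend
to $1$ in both cases, so both limits are the constant term of the numerator.
At $X_\alpha=0$ the matrix $M$ takes the basis vector of $ty$ to that of $y$.
Thus $F_y=G$. This proves (ii) and (iii). Summing the entries of (\ref{vec})
for $y=v$ gives (iv).
\end{proof}

For the converse we use the flag variety of a reductive group with root system
$\Phi$ over an algebraically closed field $k$. We take $k$ of characteristic $3$ if
$\alpha$ lies in a component of type $G_2$, and of characteristic $2$ otherwise.
The reason is that the group $G_\alpha=\langle U_\alpha,U_{-\alpha}\rangle$ then
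normalizes $U_\Xi=\prod_{\theta\in\Xi}U_\theta$. To see this, let $\theta\in\Xi$.
A root $i\alpha+j\theta$ with $0<i\leqslant-j\langle\theta,\alpha^\vee\rangle$
lies in $\Xi$. Other terms occur in the Chevalley formula for
$[U_\alpha,U_\theta]$ only when both roots are short. Their coefficients are
$\pm2$, or $\pm3$ in $G_2$, so they vanish. Thus $U_\alpha$ normalizes $U_\Xi$,
and so does a representative $\dot t$ of $t$.

Let $C_v=BvB/B$, let $Y_u$ be the closure of $B_-uB/B$, and let
$Z_{u,v}=Y_u\cap C_v$. This is an irreducible affine variety of dimension
$l(v)-l(u)$, whose closure is the Richardson variety. Let $H_{u,v}$ be the
character of $k[Z_{u,v}]$, where the coordinate of $C_v$ belonging to
$\theta\in\Inv(v)$ is given weight $e^\theta=\z^{-v^{-1}\theta}$. The formula of
Graham and Willems (see \cite{Wi,Kn}) says that $H_{v,v}=1$ and that, for a simple
$s$ with $sv<v$ and corresponding $\beta$,
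\[
H_{u,v}=\frac{H_{u,sv}}{1-\z^\beta}\quad(su>u),\qquad
H_{u,v}=H_{su,sv}+\frac{\z^\beta}{1-\z^\beta}H_{u,sv}\quad(su<u).
\]
This holds in every characteristic, since Schubert varieties are the fibers of
flat schemes over $\mathbb Z$ \cite[II.14]{Ja}. By (\ref{down}), (\ref{up}) and
the lifting property of the Bruhat order \cite[Proposition~2.2.7]{BB}, both
$\overline{m_{u,v}}(\z)$ and $(-1)^{l(v)-l(u)}r_{u,v}(\z^{-1})$ satisfy the same
recursion at $q=0$. So both specialize to $H_{u,v}$.

The degeneration in the next proof is a version, for ideals, of the Peterson
translate of \cite{CK}.

\begin{proof}[Proof of Theorem~\ref{criterion}: (iii) or (iv) at $q=0$ implies (i)]
Either hypothesis gives $u\leqslant tv$ and
\begin{equation}\label{hilb}
(1-e^\alpha)\operatorname{ch}k[Z_{u,v}]=t\operatorname{ch}k[Z],
\qquad Z=Z_{u,tv}.
\end{equation}
We first show that $\overline{Z_{u,v}}$ is stable under $G_\alpha$.

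No $\delta\in A$ is a weight of $k[Z]$, since $t\delta$ is negative. So the
corresponding coordinates vanish on $Z$, and $Z$ lies in the affine space
$E=U_\Xi\,tvB/B$, which is stable under $U_\alpha$. Comparing orders of poles in
(\ref{hilb}) now gives $\dim Z_{u,v}=\dim Z+1$, so $v$ covers $tv$. We have
$U_{-\alpha}Z\subseteq Y_u$. We also have
$G_\alpha E=U_\Xi G_\alpha\, tvB/B\subseteq\overline{C_v}$. By dimension,
$U_{-\alpha}Z$ is dense in $\overline{Z_{u,v}}$.

A calculation in $\mathrm{SL}_2$ gives
$u_{-\alpha}(c)Z=u_\alpha(c^{-1})\,\dot t\,u_\alpha(c)Z$ for $c\ne0$. Embed
$k\times E$ as a closed subvariety of $C_v$ by
$(b,p)\mapsto u_\alpha(b)\dot tp$. Then $Z_{u,v}$ is the closure of the family
whose fiber over $b\ne0$ is $u_\alpha(b^{-1})Z$. The function $b$ has weight
$\alpha$ and is not a zero divisor. By (\ref{hilb}), the scheme-theoretic fiber
$Z'\subseteq E$ over $b=0$ has the same character as $Z$.

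Let $2\rho^\vee$ be the sum of the positive coroots, and grade $k[E]$ by
$2\rho^\vee+t(2\rho^\vee)$. This is positive on $\Xi$ and zero on
$\alpha$, so the graded pieces are finite-dimensional and stable under
$U_\alpha$. Let $J$ be a graded piece of the ideal of $Z$. The corresponding
piece for $Z'$ contains $\lim_{c\to\infty}u_\alpha(c)J$, and equals it by
dimension. If $J$ were not stable under $U_\alpha$, the Pl\"ucker vector of
$u_\alpha(c)J$ would be a polynomial in $c$ of degree $i>0$. Its leading
coefficient represents the limit, and differs in weight from the Pl\"ucker
vector of $J$ by $\pm i\alpha$. This contradicts the equality of characters.
So $Z$ is stable under $U_\alpha$, as well as under the torus. It follows that
$\overline{Z_{u,v}}=\overline{G_\alpha Z}$. In particular $t$ preserves $I=[u,v]$.

It remains to exclude labels in $A$. We claim that if an edge of $I$ leaving $y$
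has label $\delta\in A$, then some $b\geqslant y$ in $I$ has $l(b)-l(tb)>1$.
Let $V$ be spanned by $\alpha$ and $\delta$. Then $\alpha$ is not simple in $V$.
The variety $\overline{Z_{u,v}}$ meets the rank two flag variety with fixed points
$W_Vy$ in a union of Richardson varieties, and the connected group $G_\alpha$
preserves each component. So our edge lies in a $t$-stable interval $[a,b]$ of
$W_V$ contained in $I$. Suppose that $b$ covers $tb$ in $W_V$. Since $t$ is not
simple, $b$ is not the long element and $tb$ is obtained by deleting its last
letter. Let $s$ be the last letter of $tb$. Then $t(tbs)=bs>b$, so
$tbs\notin[a,b]$, and $[a,b]$ has length at most two. But then $t$ preserves the
direction of its edges not labeled $\alpha$, contrary to $\delta\in A$. This
proves the claim.

So if there is a label in $A$, we may choose $y\in I$ of greatest length with
$l(y)-l(ty)>1$. Then $y\ne v$. Let $w\in I$ cover $y$, with label $\theta$. We have
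$\theta\ne\alpha$ and $l(tw)\geqslant l(y)$. No edge of $I$ leaving $w$ or $tw$
has label in $A$: the element $b$ of the claim would satisfy $l(b)\leqslant l(y)$,
forcing $b=tw<w=tb$. Thus $tw\to ty$ is an edge with label $t\theta$.

Suppose that in some plane there were labels other than $\alpha$ leaving $tw$ on
both sides of $t\theta$. Applying $t$ would place $\theta$ strictly between two
inversions of $w$, which is impossible for a cover. By (D1) and (\ref{length}),
either $l(ty)=l(tw)-1$, or else $\alpha\in\Inv(tw)$ and $l(ty)=l(tw)-3$. In both
cases $l(ty)\geqslant l(y)-1$, a contradiction. By Lemma~\ref{special}, $t$ is special.
\end{proof}

\section{Descent properties of minimal reflections}\label{descent}

From now on $\Phi$ is simply-laced with $(\theta,\theta)=2$ for all roots,
$u<v$, and $\alpha\in\AD(u,v)$ is weakly minimal. As in \cite{TW,CS}, we will
conjugate $t$ to a simple reflection one step at a time. The steps preserve
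$R_{u,v}$ but may change the interval, and our task is to show that they do not.
It is convenient to keep $u,v,\alpha$ fixed and to move the positive system.

Let $\rho$ be the Weyl vector, and put $h_x(\theta)=-(\theta,x\rho)$ and $h=h_v$.
Thus $h_{wx}(\theta)=h_x(w^{-1}\theta)$. A positive system $\Psi=w\Phi^+$ defines
an order on $W$, in which $x$ is below $y$ if $w^{-1}x\leqslant w^{-1}y$. Its
edges are $x\to s_\theta x$ with $\theta\in\Psi$ and $h_x(\theta)>0$. The order
on $W$, the order on roots and the interval $I=[u,v]$ will all refer to $\Psi$.

A \textit{splitting} is an expression $\alpha=\delta+\gamma$ with
$\delta,\gamma\in\Psi$. Weak minimality says that the parts of each splitting
can be named so that
\begin{equation}\label{signs}
h_x(\delta)>0>h_x(\gamma)\qquad\text{for }x=u,v .
\end{equation}
The same then holds for $x=tu,tv$. We call $\delta$ a \textit{descending part}
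and $\gamma$ an \textit{ascending part}, and reserve these letters for them.
A root $\theta\in\Psi$ is a part if and only if $\theta<\alpha$ and $(\theta,\alpha)=1$.

Let $\sigma$ be a simple root of $\Psi$ such that $h_x(\sigma)$ has the same sign
for $x=u,tu,tv,v$, and let $s=s_\sigma$. A \textit{step} replaces $\Psi$ by
$\Psi'=s\Psi$ and $I$ by $I'=s[su,sv]$. It preserves (\ref{signs}), since the only
possible new splitting is $\alpha=t\sigma+(-\sigma)$. The step is
\textit{descending} if $h(\sigma)>0$, and \textit{ascending} otherwise. It is
\textit{active} if $\sigma$ is a label of $I$, and \textit{idle} otherwise. An
element $x$ is \textit{near} if $h_x(\sigma)$ has the sign of $h(\sigma)$, and
\textit{far} otherwise. The lifting property gives the following facts.
\begin{enumerate}
\item[(L1)] $I$ and $I'$ have the same near elements. If $x\in I\cup I'$ is far,
then $sx\in I$.
\item[(L2)] $\hat I=I\cup sI$ contains $I'$. It equals $[su,v]$ for a descending
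step, and $[u,sv]$ for an ascending step.
\item[(L3)] A descending step is active if and only if $sv\in I$, and an ascending
step if and only if $sv\in I'$. For an idle step $I'=I$, with the same directed edges.
\end{enumerate}

Call a step \textit{short} if $\sigma$ is a part. Short steps lower the height of
$\alpha$ and can be continued until $\alpha$ is simple. At that point $t$ is
special for $I$. By (L1), $tu$ and $tv$ lie in $I$ at every stage.

By an \textit{inversion} we now mean a root $\theta\in\Psi$ with $h(\theta)>0$. It
is \textit{prime} if it is not a sum of two inversions. By (\ref{length}) this means
that $v$ covers $s_\theta v$. Let $S$ be the set of inversions with
$s_\theta v\in I$. The root $\alpha$ is a prime in $S$. If $\theta\in S$ is a sum
$a+b$ of inversions, the hexagon $\langle s_a,s_b\rangle v$ lies in $I$, so
$a,b\in S$. Hence each element of $S$ is a sum of primes in $S$.

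An \textit{obstruction} is a root $\eta\in S$ with $(\eta,\alpha)=-1$ and
$ts_\eta v\notin I$. A \textit{crown} consists of a splitting
$\alpha=\delta+\gamma$ and an inversion $\eta$ such that
\[
(\eta,\delta)=0,\qquad(\eta,\gamma)=-1,\qquad h(\eta+\gamma)>0,\qquad
s_\gamma s_\delta s_\eta v\in I .
\]
In the subsystem $A_3$ with simple roots $\delta,\gamma,\eta$, this says that $v$
has pattern $4231$ and that $I$ contains the interval $[2143,4231]$. In particular
$\delta,\eta,\eta+\gamma\in S$. Note that $s_\gamma s_\delta=s_\delta t=ts_\gamma$.

\begin{lemma}\label{steps}
Consider a short step belonging to the splitting $\alpha=\delta+\gamma$.
\begin{enumerate}
\item[(a)] Let $\sigma=\gamma$. Then $S'\subseteq S\cup\{-\gamma\}$, and the primes
in $S'$ other than $-\gamma$ are primes in $S$. If the step is active and
$\delta\notin S$, then $-\gamma$ is an obstruction for $\Psi'$.
\item[(b)] Let $\sigma=\gamma$ and $\theta\in S$. If $s_\theta v$ is far, then the
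step is active and $\theta+\gamma\in S$. If it is near, then $\theta\in S'$, and
$\theta$ remains prime, or an obstruction, if it was one.
\item[(c)] Let $\sigma=\delta$. Then $S\setminus\{\delta\}\subseteq S'$, and its primes
remain prime. A prime in $S'$ is either a prime in $S$, or a sum $\delta+\theta'$
of two primes in $S$. An obstruction $\eta$ remains one unless $\delta,\gamma,\eta$
form a crown.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) By (L2), an element of $I'$ that is below $v$ for $\Psi$ lies in $I$. Also the step
only enlarges the set of inversions. This gives the first statement. If the step is
active then $-\gamma\in S'$. If moreover $ts_\gamma v=s_\gamma s_\delta v$ lies in
$I'$, then $s_\delta v\in\hat I$, so $\delta\in S$.

(b) The element $s_\theta v$ is far exactly when $\theta+\gamma$ is an inversion.
Then $s_\gamma s_\theta v\in I$ by (L1), and
$s_\gamma s_\theta v=s_\theta s_{\theta+\gamma}v<s_{\theta+\gamma}v<v$.
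If it is near, then $\theta\in S'$ by (L1), and the new inversion $-\gamma$ is not one
of two inversions with sum $\theta$. If $(\theta,\alpha)=-1$, then
$ts_\theta v<s_\theta v<v$, so $ts_\theta v$ cannot be in $I'\setminus I$.

(c) The first statement follows from (a) applied to the reverse step, whose proof does
not use shortness for this purpose. Let $\theta\in S'$ be
prime. If $s_\theta v$ is near, then $\theta\in S$ and $\theta-\delta$ is not an
inversion, so $\theta$ is prime for $\Psi$. If it is far, then
$\theta'=\theta-\delta$ is an inversion and $s_\delta s_\theta v\in I$. This element
lies below $s_\delta v$ and $s_{\theta'}v$, so $\delta,\theta'\in S$. If
$\theta'=a+b$ were a sum of inversions, with $(a,\delta)=-1$ say, then
$\theta=(a+\delta)+b$ would not be prime.

Finally suppose $ts_\eta v\in I'\setminus I$. By (L1) it is far, which means
$h(s_\eta\gamma)>0$, and $s_\delta ts_\eta v\in I$. This is a crown.
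\end{proof}

\begin{proof}[Proof of Theorem~\ref{test}]
A root satisfying (\ref{witness}) is a part lying in $S$. It is a label in $A$, so
if one exists then $t$ is not special. Conversely suppose that no part lies in $S$.
We use induction on the height of $\alpha$, the simple case being clear. Make a short
step. If it is descending it is idle by (L3). If it is ascending then
$S'\subseteq S\cup\{-\gamma\}$. In either case no part lies in $S'$, so $t$ is special
for $I'$. In particular $\Psi'$ has no obstruction, and by Lemma~\ref{steps}(a) an
ascending step is also idle. Thus $I=I'$ with the same order.
\end{proof}

Theorem~\ref{conj} will follow from two facts. If $Q_{u,v}=1$ and some part lies in
$S$, then there is an obstruction. If $P_{u,v}=1$, then there is none. These hypotheses
need not survive a step, so we replace them by data that do.

A \textit{class} on a subset of $W$ is a function $n$ with values in $\mathbb R\Phi$ such
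that $n(x)-n(s_\theta x)\in\mathbb R\theta$ whenever both are defined. This is the
condition of \cite{GKM}, satisfied by the weights of an equivariant line bundle. Put
\[
\nu(x,\theta)=\tfrac12\bigl(n(x)+n(s_\theta x),\theta\bigr),
\qquad\text{so that}\qquad n(s_\theta x)=s_\theta n(x)+\nu(x,\theta)\,\theta ,
\]
and write $\nu(\theta)=\nu(v,\theta)$. Suppose that $n$ is defined at $x$, $s_ax$, $s_bx$
and $s_as_bx$, where $a\ne\pm b$. Computing $n(s_as_bx)$ along the two sides of this
quadrilateral gives
\begin{equation}\label{quad}
\nu(s_bx,a)=\nu(x,a),\qquad\nu(s_ax,s_ab)=\nu(x,b)-(a,b)\,\nu(x,a).
\end{equation}
Therefore
\begin{equation}\label{add}
\nu(a+b)=\nu(a)+\nu(b)\quad\text{if $(a,b)=-1$ and $n$ is defined on
$\langle s_a,s_b\rangle v$.}
\end{equation}
For a crown in the domain of $n$, the first identity in (\ref{quad}) shows that
$\nu(x,\gamma)$ is the same at $x=s_\delta v$, $s_\delta s_\eta v$ and $s_\eta v$. By the
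second identity this common value is
\begin{equation}\label{crown}
\nu(\alpha)-\nu(\delta)=\nu(\eta+\gamma)-\nu(\eta).
\end{equation}

\begin{lemma}\label{extend}
Let $n$ be a class on $I$. For an active step, $\nu(x,\sigma)$ has the same value $\kappa$
on all edges of $I$ labeled $\sigma$, and the rule $n(sx)=s\,n(x)+\kappa\sigma$ extends
$n$ to a class on $\hat I$. Moreover every class on $I$ satisfies
$\nu(u,\alpha)=\nu(v,\alpha)$.
\end{lemma}

\begin{proof}
By (\ref{quad}), $\nu(\cdot,\sigma)$ is constant on any $s$-stable interval. Suppose that the
step is descending. An edge $x\to sx$ of $I$ lies in the $s$-stable interval $[sx,v]$, so
$\kappa=\nu(\sigma)$. The rule is therefore consistent. Any other edge of $\hat I$ lies in
$I$ or in $sI$, according to the position of its lower end. So the extension is a class.
The ascending case is the same with the order reversed.

Restricting from $\hat I$ to $I'$, we can carry $n$ through any sequence of steps without
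changing its values at $u,tu,tv,v$. Once $\alpha$ is simple the interval is $t$-stable, and
$\nu(\cdot,\alpha)$ is constant.
\end{proof}

We now use complex Schubert varieties, and Peterson's theorem \cite{CK} that in the
simply-laced case their rationally smooth points are smooth. Thus if $P_{u,v}=1$ then
$\overline{C_v}$ is smooth along all cells indexed by $[u,v]$, and if $Q_{u,v}=1$ the same
is true of $Y_u$. Recall also that the fixed locus of a torus in a smooth variety is smooth.

\begin{proposition}\label{Qone}
If $Q_{u,v}=1$ and some part lies in $S$, then there is an obstruction.
\end{proposition}

\begin{proof}
Let $n(x)$ be the sum of the tangent weights of $Y_u$ at $x\in I$. These are the roots
$\theta$, of either sign, with $h_x(\theta)>0$ and $s_\theta x\geqslant u$. This is a class,
and $\nu(x,\alpha)$ is a sum of contributions from the subsystems of type $A_2$ containing
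$\alpha$. For each of these, $Y_u$ meets the corresponding flag variety in a union of opposite
Schubert varieties. By smoothness only one component passes through $x$ or $tx$.

If this component is $t$-stable the contribution is $0$. Otherwise the simple roots $a,b$ of
the subsystem can be named so that the component is the surface $[s_a,s_as_bs_a]$, and
$\{x,tx\}$ is one of the two edges
\[
s_as_b\to s_a\quad(\alpha=a+b),\qquad s_as_bs_a\to s_bs_a\quad(\alpha=a).
\]
The other tangent weight is $-b$ at both ends of the first edge, and $b$ at both ends of the
second. So the contribution is $-1$.

At $x=u$ the first case occurs once for each splitting, and the second does not occur. At $x=v$
the first case occurs for exactly those splittings with $\delta\notin S$. Since
$\nu(u,\alpha)=\nu(v,\alpha)$, the second case must occur at $v$. Then $b$ is an obstruction.
\end{proof}

The second fact needs two more lemmas.

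\begin{lemma}\label{key}
Suppose that $I$ has a class with $\nu(\alpha)=1$ and $\nu(\theta)=0$ for all other primes
$\theta\in S$. Then no prime in $S$ is an obstruction, and no prime in $S$ is the difference
$\delta-\gamma$ of a descending and an ascending part.
\end{lemma}

\begin{proof}
Make short steps $\Psi=\Psi_0,\Psi_1,\dots$ until $\alpha$ is simple, and carry the class along.
Let $\alpha=\delta_k+\gamma_k$ be the splitting removed at step $k$. For an active step put
$w_k=1-\nu_k(\delta_k)$ if it is descending, and $w_k=\kappa=-\nu_{k+1}(-\gamma_k)$ if it is
ascending. By (\ref{add}) on $\hat I$, we have $w_k=1-\nu_k(\delta_k)$ whenever $\delta_k\in S_k$.

Let $\theta\in S_j$ be a prime of one of the two kinds in the statement. We claim that for some
active step $k\geqslant j$, $\theta$ is still a prime in $S_k$, $\theta+\gamma_k\in S_k$, and
\begin{equation}\label{trace}
\nu_j(\theta)=\nu_k(\theta+\gamma_k)-w_k .
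\end{equation}
By Lemma~\ref{steps}, $\theta$ remains a prime in $S$, with the same $\nu$, until the first
ascending step for which $s_\theta v$ is far. At such a step (\ref{trace}) follows from
(\ref{add}). If $\theta=\delta-\gamma$ there is such a step. Indeed neither $\delta=\theta+\gamma$
nor $\alpha-\gamma=\theta+(\alpha-\delta)$ can be simple while both their splittings survive, so
the first of these to go is removed through $\gamma$ or $\alpha-\delta$. If $\theta$ is an
obstruction and there is no such step, then a crown occurs, because the last interval has no
obstruction. Then (\ref{trace}) is (\ref{crown}).

Next we decompose $\theta+\gamma_k$. Suppose that $\xi\in\Psi_k$, $h(\xi)<0$, and that the inversion
$\theta+\xi$ is a sum $a+b$ of inversions. We may assume $(a,\theta)=1$. Then $\xi'=a-\theta=\xi-b$ is
a root with $h(\xi')<0$. It lies in $\Psi_k$, since otherwise $\theta=a+(-\xi')$ would not be prime.
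Starting from $\xi=\gamma_k$ and repeating, we obtain
\begin{equation}\label{decomp}
\theta+\gamma_k=(\theta+\xi)+b_1+\dots+b_r,\qquad 0<\xi\leqslant\gamma_k,\quad b_i<\gamma_k,
\end{equation}
where $\theta+\xi$ and the $b_i$ are primes in $S_k$. By (\ref{add}), $\nu_k$ is additive on this sum.

Call $\varphi(\theta)=h(\theta)+h(t\theta)$ the \textit{level} of $\theta$. It is additive, and
$\varphi(-\gamma_k)=\varphi(\delta_k)$. An inversion $\theta$ has positive level if
$(\theta,\alpha)\leqslant0$, and by (\ref{signs}) also if $\theta<\alpha$. We prove two statements by
induction on the level, assigning to step $k$ the level of $\delta_k$:
\[
\text{(A)\quad $\nu_k(\theta)\leqslant0$ for all primes $\theta\ne\alpha$ in $S_k$;}\qquad
\text{(B)\quad $w_k>0$ for all active steps.}
\]
Assume both below level $m$.

First let $\theta\in S_j$ be a prime obstruction of level $m$. In (\ref{decomp}) we have
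$(\theta+\xi,\alpha)\leqslant0$, so all the primes there differ from $\alpha$ and have positive level.
Their levels, together with $\varphi(\delta_k)>0$, add up to $m$. So (A) and (B) apply in
(\ref{trace}), and
\begin{equation}\label{neg}
\nu_j(\theta)<0 .
\end{equation}

Now follow any prime $\theta\ne\alpha$ of level $m$ backwards, using Lemma~\ref{steps}. It keeps its
value of $\nu$ until one of three things happens. It may reach $\Psi_0$, where $\nu=0$. It may split as
$\delta_k+\theta'$. Then $(\theta',\alpha)\leqslant0$, both summands have smaller level, and
$\nu\leqslant0$ by (\ref{add}) on $\hat I$. Or it may be the root $-\gamma_k$ created at step $k$, with
$\nu=-w_k$. This proves (A) at level $m$ when $(\theta,\alpha)\geqslant0$, and reduces the remaining case
to (B).

For (B) at level $m$, suppose first that $\delta_k\in S_k$. Either $\delta_k$ is prime, or it is a sum of
primes $<\alpha$ of smaller level. So $\nu_k(\delta_k)\leqslant0$ and $w_k\geqslant1$. If
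$\delta_k\notin S_k$, the step is ascending, and $-\gamma_k$ is an obstruction of level $m$ for
$\Psi_{k+1}$. It is simple, hence prime, and $w_k>0$ by (\ref{neg}). This completes the induction.

By (\ref{neg}) with $j=0$, no prime in $S_0$ is an obstruction. If $\theta=\delta-\gamma$ is a prime in
$S_0$, the step in (\ref{trace}) is ascending, so $\gamma_k$ is simple. By (\ref{decomp}),
$\theta+\gamma_k$ is prime. It differs from $\alpha$ since $(\theta,\alpha)=0$. Now (A) and (B) give
$\nu_0(\theta)<0$, again a contradiction.
\end{proof}

The next lemma lets us make $\alpha$ simple by descending steps alone. Let $\Delta_1$ be the set of
descending parts. Let $\Delta_0$ consist of the roots of $\Psi$ of the form $\delta-\gamma$, and
$\Delta_{-1}$ of those of the form $\zeta-\gamma$, where $\delta\in\Delta_1$, $\zeta\in\Delta_0$ and
$\gamma$ is any ascending part. A root in $\Delta_i$ is $<\alpha$ and has inner product $i$ with $\alpha$.
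By (\ref{signs}), $h_x$ is positive on it for $x=u,tu,tv,v$.

\begin{lemma}\label{simple}
If $\alpha$ is not simple, then $\Delta=\Delta_1\cup\Delta_0\cup\Delta_{-1}$ contains a simple root.
\end{lemma}

\begin{proof}
The set $\Delta$ is nonempty. So it is enough to show that if $\sigma=a+b\in\Delta$ with $a,b\in\Psi$,
then $a$ or $b$ lies in $\Delta$.

Suppose $(a,\alpha)=1$, so that $a$ is a part and $\sigma\in\Delta_1\cup\Delta_0$. Either
$a\in\Delta_1$, or $a$ is ascending and $b=\sigma-a\in\Delta$. So we may assume that neither summand has
inner product $1$ with $\alpha$.

Let $\sigma=\delta-\gamma\in\Delta_0$, so that $a$ and $b$ are orthogonal to $\alpha$. We may assume
$(a,\gamma)=-1$. Then $\gamma+a$ is a part. If it is descending, then $a\in\Delta_0$. If it is ascending,
then $b=\delta-(\gamma+a)\in\Delta_0$.

Let $\sigma=\zeta-\gamma\in\Delta_{-1}$, with $(a,\alpha)=-1$ and $(b,\alpha)=0$. If $(b,\gamma)=-1$, then
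$\gamma+b$ is a part, and in the same way $b\in\Delta_0$ or $a\in\Delta_{-1}$. Otherwise $(a,\gamma)=-1$,
and the previous paragraph applies to $\zeta=(a+\gamma)+b$. It gives $b\in\Delta_0$ or
$a+\gamma\in\Delta_0$, and in the latter case $a\in\Delta_{-1}$.
\end{proof}

\begin{proposition}\label{Pone}
If $P_{u,v}=1$, then there is no obstruction.
\end{proposition}

\begin{proof}
For a class $n$ put $f(x)=(n(x),x\rho)$. Then
\begin{equation}\label{f}
f(s_\theta x)=f(x)+\nu(x,\theta)\,h_x(\theta).
\end{equation}
A \textit{bad triple} consists of two edges $z_1\to z$ and $z_2\to z$ of $I$ with orthogonal labels, such
that each of $f(z_1)$, $f(z_2)$ and $f(z_1)+f(z_2)$ is less than $f(z)$. Call $n$ \textit{good} if
$n(v)=0$, if it satisfies the hypothesis of Lemma~\ref{key}, and if it has no bad triple.

\smallskip\noindent\textit{There is a good class for $\Phi^+$.}
The divisor $\overline{C_{tv}}$ is Cartier on the smooth locus of $\overline{C_v}$. Let $n(x)$ be the
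weight of its local equation at $x\in I$, with the sign chosen so that $n(tv)=\alpha$. This is a class, and
it vanishes unless $x\leqslant tv$. So $\nu(\alpha)=1$, and $\nu$ vanishes on the other primes. The local
equation may be taken to be a function on the slice transverse to $C_x$. Hence $n(x)$ is a sum of positive
roots outside $\Inv(x)$, and $f\geqslant0$.

Now let $z_1\to z$ and $z_2\to z$ have orthogonal labels. The corresponding curves lie in a surface
$\mathbb P^1\times\mathbb P^1$, which is a component of the fixed locus of a subtorus of codimension two in
the flag variety. By smoothness at $z$, this whole surface lies in $\overline{C_v}$. So its fourth fixed point
$y$ lies in $I$. By (\ref{quad}) and (\ref{f}), $f(z_1)+f(z_2)-f(z)=f(y)\geqslant0$. Thus the triple is not bad.

\smallskip\noindent\textit{A good class excludes crowns.}
By (\ref{add}), a crown would have $\nu(\delta)=0$ and $\nu(\eta)\geqslant0$. So $f(s_\delta v)=0$, while
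$f(s_\eta v)=f(s_\delta s_\eta v)=p$ with $p=\nu(\eta)h(\eta)\geqslant0$. By (\ref{crown}),
$\nu(\cdot,\gamma)=1$ at these three elements. Their products with $s_\gamma$, namely
$z_1=s_\gamma s_\delta v$, $z_2=s_\gamma s_\eta v$ and $z=s_\gamma s_\delta s_\eta v$, therefore have
\[
f(z_1)=h(\gamma+\delta),\qquad f(z_2)=p+h(\gamma+\eta),\qquad f(z)=p+h(\gamma+\delta+\eta).
\]
The edges $z_1\to z$ and $z_2\to z$ have the orthogonal labels $\gamma+\eta$ and $\alpha$. Since
$h(\delta),h(\eta)>0>h(\gamma)$, this is a bad triple.

\smallskip\noindent\textit{A good class survives a step with $\sigma\in\Delta$.}
This is clear for an idle step. Suppose that the step is active, so that $\sigma$ is a prime in $S$. By
Lemma~\ref{key}, $\sigma\notin\Delta_0$. Suppose that $\sigma=\zeta-\gamma\in\Delta_{-1}$, and let
$\delta=\alpha-\gamma$. By the same lemma $\sigma$ is not an obstruction, so $ts_\sigma v\in I$. As
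$h(\sigma+\gamma)>0$, we have $ts_\sigma v<s_\delta ts_\sigma v<v$. Then $\delta,\gamma,\sigma$ form a crown,
which is impossible.

Hence $\sigma=\delta$ is a part, and $\kappa=\nu(\delta)=0$. By Lemma~\ref{steps}(c) and (\ref{add}), $\nu$
vanishes on the primes in $S'$ other than $\alpha$. Here the summand $\theta'$ is not $\alpha$, because
$(\theta',\delta)=-1$. By (\ref{f}), $f$ is $s$-invariant on $\hat I$. So the edges of a bad triple in $I'$
cannot have label $-\sigma$, and both the triple and its image under $s$ are directed towards their third
element in the order of $\Psi$. One of $z,sz$ lies in $I$. By (L2) the corresponding triple lies in $I$, and
is bad there. This is impossible, so the class on $I'$ is good.

\smallskip
By Lemma~\ref{simple} we may make such steps until $\alpha$ is simple. The process ends because each step
removes an inversion. Every step is idle or is a short descending step, and no crown ever occurs. By (L3) and
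Lemma~\ref{steps}(c), an obstruction for $\Phi^+$ would survive to the end. But the last interval is
$t$-stable, and has none.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{conj}]
By Propositions~\ref{Qone} and~\ref{Pone}, no part of $\alpha$ lies in $S$. So no root satisfies
(\ref{witness}), and Theorem~\ref{test} applies.
\end{proof}

\end{document}
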